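\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\def\IC{\mathbb C}\def\IR{\mathbb R}\def\IN{\mathbb N}
\def\B{\mathcal B}\def\C{\mathcal C}\def\E{\mathcal E}\def\G{\mathcal G}
\def\H{\mathcal H}\def\K{\mathcal K}\def\R{\mathcal R}\def\T{\mathcal T}
\def\Ga{\Gamma}\def\ox{\otimes}\def\eps{\varepsilon}\def\id{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\title[Groupoid models for arbitrary proper actions]{Groupoid models for the equivariant coarse Baum--Connes conjecture for arbitrary proper actions}
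\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable group $\Ga$ act properly and isometrically on a proper metric space $M$ of coarsely bounded geometry. We identify the equivariant coarse assembly map of $(M,\Ga)$, with coefficients, with a Baum--Connes assembly map of a locally compact groupoid. Guo obtained such an identification for free actions on uniformly locally finite spaces. We allow stabilizers of unbounded order, as well as spaces without any invariant uniformly locally finite net, such as universal covers of cusped manifolds. In this generality we deduce that the assembly map is split injective if $M$ coarsely embeds into Hilbert space. It is an isomorphism if, in addition, the embedding is equivariant or $\Ga$ is a-T-menable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Baum--Connes conjecture \cite{BCH} proposes a topological formula for the $K$-theory of a reduced group $C^*$-algebra, the receptacle for higher indices on coverings of closed manifolds. For coverings of open manifolds one uses equivariant Roe algebras instead. If a countable group $\Ga$ acts properly and isometrically on a proper metric space $M$, there is an assembly map
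\[
\mu_{M}:\varinjlim_n K^\Ga_*(P_n(X))\longrightarrow K_*(C^*(M)^\Ga),
\]
where $X$ is a discretization of the $\Ga$-space $M$ and $P_n(X)$ is its Rips complex \cite{HR,WY}. The \emph{equivariant coarse Baum--Connes conjecture} for $(M,\Ga)$ says that $\mu_M$ is bijective, and the \emph{equivariant coarse Novikov conjecture} says that it is injective. Some geometric hypothesis is needed even for trivial $\Ga$; see \cite{HLS} and the recent preprint \cite{OAI}.

For trivial $\Ga$, Yu \cite{Yu} proved bijectivity for uniformly locally finite spaces that coarsely embed into Hilbert space. Skandalis, Tu and Yu \cite{STY} then recognized $\mu_M$ as an assembly map of an \'etale groupoid, so that Yu's theorem follows from Tu's theorem on a-T-menable groupoids \cite{Tu99}. Recently Guo \cite{Guo} extended this description to free actions on uniformly locally finite spaces. He deduced injectivity of $\mu_M$ from a non-equivariant coarse embedding into Hilbert space, and he reproved the theorem of Fu and Wang \cite{FW} on equivariant embeddings.

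Guo's results apply to actions that are equivariantly coarsely equivalent to a free action on a uniformly locally finite space. This condition, called \emph{equivariant bounded geometry}, was isolated in \cite{GWWY}. It also underlies \cite{FW} (see the discussion in \cite[Section 5.1]{Guo}) and is assumed in \cite{WZ}. It forces
\begin{equation}\label{eq:ebg}
\sup_{p\in M}\#\{\gamma\in\Ga\mid d(p,\gamma p)\le R\}<\infty\qquad\text{for every }R.
\end{equation}
Many basic non-cocompact actions violate \eqref{eq:ebg}. The group $SL_2(\mathbb F_q[t])$ acts on a regular tree with finite stabilizers of unbounded order. The fundamental group of a cusped hyperbolic manifold acts freely on hyperbolic space, but \eqref{eq:ebg} fails in the cusps.

In this paper we remove the condition. We say that $M$ has \emph{coarsely bounded geometry} if there is $a>0$ such that, for every $R$, each ball of radius $R$ is covered by a uniformly bounded number of sets of diameter at most $a$. This does not involve the action. It holds for uniformly locally finite spaces and, by volume comparison, for complete Riemannian manifolds with Ricci curvature bounded below. We write $\K=\K(\ell^2(\Ga)\ox\ell^2(\IN))$.

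\begin{Thm}[Theorems \ref{thm:groupoid} and \ref{thm:main}]\label{thm:A}
Let $M$ be a proper metric space of coarsely bounded geometry with a proper isometric action of a countable group $\Ga$, and let $X$ be the discretization of Lemma \ref{lem:standard}. Then $(X\times X)/\Ga$ is a dense open subgroupoid of a second countable, locally compact, Hausdorff groupoid $\G$ with a Haar system and compact unit space, which has the following property. For every separable $\Ga$-$C^*$-algebra $D$ there is a natural commutative diagram
\[
\begin{tikzcd}[column sep=large]
\varinjlim_n KK^\Ga_*(C_0(P_n(X)),D)\arrow[r,"\mu_{M,D}"] & K_*(C^*(X;D)^\Ga)\\
K_*^{\mathrm{top}}(\G,A_D)\arrow[r,"\mu_{\G}"]\arrow[u,"\cong"] & K_*(A_D\rtimes_r\G).\arrow[u,"\cong"']
\end{tikzcd}
\]
Here $A_D\subseteq\ell^\infty(X,D\ox\K)^\Ga$ consists of the functions that are uniformly continuous for an auxiliary metric on $X$.
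\end{Thm}

For a free action on a uniformly locally finite space and $D=\IC$, this recovers \cite[Theorem 1.1]{Guo}; see Example \ref{exa:guo}. Coarsely bounded geometry is necessary for a groupoid of this kind to exist, and the groupoid cannot be \'etale when \eqref{eq:ebg} fails; see Remark \ref{rem:sharp}.

Like Guo, we start from the discrete groupoid $(X\times X)/\Ga$. Two steps of his argument are then unavailable. First, the product need not extend continuously to the Stone--\v Cech closures. We complete instead with respect to a second invariant metric, for which the balls of $X$ are uniformly totally bounded. This step is inspired by Hrushovski's locally compact models of approximate groups \cite{Hru} (see also \cite[Section 6]{BGT}), and it uses the classical compactness of convolution operators.

Second, the Rips complexes can be infinite-dimensional and the groupoid is not \'etale. The induction over simplices used in \cite{Tu12,Guo} and the going-down principle of \cite{Mao} therefore do not apply. We show instead that $D\mapsto A_D$ is right adjoint, in $KK$-theory, to restriction from $\G$ to $\Ga$. For coinduction from a subgroup of finite index, such an adjunction appears in \cite{BEL}. Our proof rests on Higson's automatic homotopy invariance theorem \cite{Hig88}.

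We give two applications, with $M$, $\Ga$ and $D$ as in Theorem \ref{thm:A}.

\begin{Thm}[Theorem \ref{thm:novikov}]\label{thm:B}
If $M$ coarsely embeds into Hilbert space, then $\mu_{M,D}$ is split injective.
\end{Thm}

\begin{Thm}[Theorems \ref{thm:equivariant} and \ref{thm:novikov}]\label{thm:C}
The map $\mu_{M,D}$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $M$ admits an equivariant coarse embedding into Hilbert space;
\item $M$ admits a coarse embedding into Hilbert space and $\Ga$ is a-T-menable.
\end{enumerate}
\end{Thm}

Theorems \ref{thm:B} and \ref{thm:C}(1) remove equivariant bounded geometry from the results of Guo and of Fu and Wang. As in \cite{STY,Guo}, injectivity is obtained with Higson's convexity argument \cite{Hig00}. To our knowledge, Theorem \ref{thm:C}(2) is new even for free actions on uniformly locally finite spaces. The related results in \cite{FWY,DFW,FZ} assume instead that $M/\Ga$ embeds and that the orbits are uniformly comparable.

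\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:prelim} fixes definitions and states the results we quote. Section \ref{sec:groupoid} constructs $\G$ and compares its crossed products with Roe algebras. Section \ref{sec:KK} proves the adjunction and Theorem \ref{thm:A}. Section \ref{sec:app} contains the applications.

\section{Preliminaries on groupoids and assembly maps}\label{sec:prelim}

Groups act on the left, balls are closed, and tensor products of $C^*$-algebras are minimal. We put $\H=\ell^2(\Ga)\ox\ell^2(\IN)$ and $\K=\K(\H)$. By Fell's absorption principle, $H\ox\H\cong\H$ for every non-zero separable unitary representation $H$ of $\Ga$.

\subsection{Groupoids}

In this subsection $\G$ is any second countable, locally compact, Hausdorff groupoid with compact unit space and Haar system $(\lambda^v)$. A \emph{$\G$-algebra} is a $C(\G^{(0)})$-algebra $A$ with a $C_0(\G)$-linear isomorphism $\alpha:s^*A\to r^*A$ such that $\alpha_{gh}=\alpha_g\alpha_h$. We use Le Gall's theory $KK^\G$ \cite{LeG}. It is split exact and Morita invariant, and it has a descent functor $j_r$ and restriction functors to the isotropy groups.

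Every countable subset of a $\G$-algebra $A$ lies in a separable $\G$-subalgebra, which may be taken stable under countably many given multipliers or endomorphisms. Indeed, each element $\alpha^{\pm1}(\phi\ox a)$ involves only countably many elements of $A$, so one can close up in countably many steps. For separable $Q$ we use the usual convention
\[
KK^\G_*(Q,A)=\varinjlim KK_*^\G(Q,A'),
\]
where $A'$ runs over the separable $\G$-subalgebras of $A$. The group $K_*(A\rtimes_r\G)$ is the analogous limit.

Let $Z$ be a proper $\G$-compact space. Choose a cut-off function, that is, $0\le c\in C_c(Z)$ with $\int c(g^{-1}z)\,d\lambda^v(g)=1$ for all $z$ over $v$. Then
\begin{equation}\label{eq:p}
p_Z=r^*c^{1/2}\cdot\alpha(s^*c^{1/2})
\end{equation}
is a projection in $C_0(Z)\rtimes_r\G$. For $y\in KK_*^\G(C_0(Z),A)$ put $\mu_Z(y)=[p_Z]\ox j_r(y)$. The limit over the $\G$-compact parts of the universal proper $\G$-space is the assembly map $\mu_\G:K_*^{\mathrm{top}}(\G,A)\to K_*(A\rtimes_r\G)$.

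\begin{Thm}[{Oyono-Oyono \cite[Th\'eor\`eme A.2.2]{Laf}; see also \cite[Section 1.1]{Del}}]\label{thm:decomp}
Every morphism in the category $KK^\G$ of separable $\G$-algebras is a finite product of classes of equivariant $*$-homomorphisms and inverses of such classes.
\end{Thm}

We use this as follows. Suppose a family of maps between two functors on $KK^\G$ commutes with $*$-homomorphisms. Then it commutes with all morphisms of $KK^\G$. This applies in particular to $\G=\Ga$.

A real function $\psi$ on a groupoid has \emph{negative type} if it vanishes on the units, satisfies $\psi(g^{-1})=\psi(g)$, and satisfies $\sum t_kt_l\psi(g_k^{-1}g_l)\le0$ whenever the $g_k$ have a common range and the real numbers $t_k$ have sum zero.

\begin{Thm}[Tu; Skandalis--Tu--Yu]\label{thm:Tu}
Let $Y$ be a compact metrizable $\G$-space such that $Y\rtimes\G$ carries a continuous proper function of negative type. Then $\mu_\G$ is an isomorphism with coefficients in every $Y\rtimes\G$-algebra.
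\end{Thm}

Indeed, the assembly map of $Y\rtimes\G$ is an isomorphism by \cite[Proposition 3.8 and Th\'eor\`eme 9.3]{Tu99}. Since $Y$ is compact, it coincides with the assembly map of $\G$ by \cite[Lemma 4.1]{STY}. Non-separable coefficients follow by taking direct limits.

\subsection{Roe algebras and the coarse assembly map}

\begin{Def}
A \emph{standard $\Ga$-space} is a non-empty metric space $(X,d)$ with finite balls and a free isometric $\Ga$-action, for which there are $R_0\ge0$ and a function $N$ such that every ball of radius $R$ is covered by at most $N(R)$ of the sets
\[
S_x=B(x,R_0)\cap\Ga x\qquad(x\in X).
\]
\end{Def}

We do not assume that the cardinalities $\#S_x$ are bounded.

\begin{Lem}\label{lem:standard}
For $M$ and $\Ga$ as in Theorem \ref{thm:A}, there is an equivariant coarse equivalence $\pi:X\to M$ from a standard $\Ga$-space.
\end{Lem}

\begin{proof}
Let $a$ be the constant in the definition of coarsely bounded geometry. Choose a maximal family $(p_i)_{i\in I}$ in $M$ whose orbits are at pairwise distance greater than $a$. Put $X=\Ga\times I$ and $\pi(\gamma,i)=\gamma p_i$, and let $d(x,y)=d_M(\pi x,\pi y)+1$ for $x\ne y$. By maximality, $\pi$ is a coarse equivalence. The preimage of a set of diameter at most $a$ lies in one orbit, and hence in one $S_x$ if $R_0=a+1$. Each $S_x$ is finite because the action is proper.
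\end{proof}

The map $\mu_M$ is invariant under equivariant coarse equivalence \cite[Chapters 5 and 7]{WY}. \emph{From now on we fix a standard $\Ga$-space $X$.} We write $I=X/\Ga$ and $[x]=\Ga x$.

For a $\Ga$-$C^*$-algebra $B$, consider the matrices $(T_{xy})_{x,y\in X}$ over $B$ that are bounded on $\ell^2(X)\ox B$, satisfy $T_{\gamma x,\gamma y}=\gamma(T_{xy})$, and have finite propagation. The last condition means that $T_{xy}=0$ when $d(x,y)$ is large. Let $\R(B)$ be their norm closure. The norm of such a matrix is the supremum of the norms of its finite corners, so $\R$ is a functor. It preserves split exact sequences. Matrices of the same kind over the multiplier algebra of $B$ are multipliers of $\R(B)$. The equivariant Roe algebra with coefficients in $D$ is
\[
C^*(X;D)^\Ga=\R(D\ox\K).
\]

For $n\geq1$, the Rips complex $P=P_n(X)$ is the space of probability measures on $X$ whose support has diameter at most $n$. It is a locally finite simplicial complex, with barycentric coordinates $t_x\in C_c(P)$. We recall the index map
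\[
\Ind:KK_*^\Ga(C_0(P),D)\to K_*(\R(D\ox\K))
\]
for separable $D$. Let $(E,F)$ be a Kasparov cycle, graded or ungraded, with $F=F^*$ and with $C_0(P)$ acting non-degenerately. Let $C^*(E)$ be the closure of the invariant operators $T$ on $E$ such that all $t_xT$ and $Tt_x$ are compact, and $t_xTt_y=0$ when $d(x,y)$ is large. Given orbit representatives $x_i$, the operator
\[
F'=\sum_{i\in I}\sum_{\gamma\in\Ga}\gamma\big(t_{x_i}^{1/2}Ft_{x_i}^{1/2}\big)
\]
is an invariant, locally compact perturbation of $F$ of finite propagation. It multiplies $C^*(E)$ and satisfies $F'^2-1\in C^*(E)$. It therefore has an index in $K_*(C^*(E))$.

Regard $E$ as a module over the unitization $D^+$. Choose an equivariant adjointable isometry $V:E\to\ell^2(X)\ox\H\ox D^+$ whose components satisfy $V_xt_y=0$ when $d(x,y)$ is large. For instance, take $V_x=v_xt_x^{1/2}$, where $(v_x)$ is an equivariant family of adjointable isometries $E\to\H\ox D^+$. Such a family exists by Kasparov's stabilization theorem and freeness of the action. Then $\Ad V$ maps $C^*(E)$ into $\R(D\ox\K)$, and $\Ind(E,F)$ is the image of the index of $F'$. Another choice $V'$ gives the same class, since $V'V^*$ is a multiplier.

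This construction is additive and natural in $D$. Its target is homotopy invariant in $D$ by Lemma \ref{lem:functor} below, so it is well defined on $KK$-classes. We put
\[
\mu_{M,D}=\mu_{X,D}=\varinjlim_n\Ind.
\]
For $D=\IC$ this is the usual equivariant coarse assembly map. Its equivalent description by localization algebras \cite{WY} will not be needed.

\subsection{A lemma on functors}

Call a functor $F$ from $\Ga$-$C^*$-algebras to abelian groups \emph{admissible} if it is split exact and $F(\id_B\ox\Ad v)$ is the identity of $F(B\ox\K)$ for every $B$ and every equivariant isometry $v$ of $\H$. The functors $K_*(\R(-))$ are admissible, since $v$ gives an isometric multiplier of $\R(B\ox\K)$.

\begin{Lem}\label{lem:functor}
Let $F$ be admissible.
\begin{enumerate}
\item If $v$ is an equivariant isometry between two representations isomorphic to $\H$, then $F(\id_B\ox\Ad v)$ is an isomorphism.
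\item On separable algebras, $B\mapsto F(B\ox\K)$ extends to a functor on $KK^\Ga$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows by identifying both representations with $\H$. For (2), put $F^s(B)=F(B\ox\K)$. This functor is split exact. By (1) and Fell absorption it is also stable: every inclusion $H_1\subseteq H_2$ of non-zero separable representations induces an isomorphism $F^s(B\ox\K(H_1))\to F^s(B\ox\K(H_2))$.

Higson's theorem \cite[Theorem 3.2.2]{Hig88} says that a stable, split exact functor from $C^*$-algebras to abelian groups is homotopy invariant. Apply it to $C\mapsto F^s(B\ox C)$, where $\Ga$ acts trivially on $C$. It shows that the two endpoint evaluations on $B\ox C[0,1]$ induce the same map. Thus $F^s$ is stable, split exact and homotopy invariant. Every such functor factors through $KK^\Ga$ by the universal property \cite{Tho}, \cite[Theorem 6.6]{Mey}.
\end{proof}

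\section{A locally compact groupoid associated with $\Ga\curvearrowright X$}\label{sec:groupoid}

\subsection{An auxiliary metric}

Give $X$ the invariant measure $m$ with point masses $m_x=1/\#S_x$. Then
\begin{equation}\label{eq:volume}
m(S_x)=1,\qquad m(B(x,R))\le N(R).
\end{equation}
A \emph{translation} is an equivariant map $\sigma:X\to X$, not necessarily injective, for which $d(x,\sigma x)$ is bounded. We write $|\sigma|$ for the least integer bound.

\begin{Lem}\label{lem:metric}
There is a $\Ga$-invariant metric $\delta\le1$ on $X$ with the following properties.
\begin{enumerate}
\item If $\delta(x,y)<1$, then $[x]=[y]$ and $d(x,y)\le4R_0$. Each single orbit is uniformly discrete for $\delta$.
\item $\delta(\sigma x,\sigma y)\le2^{|\sigma|}\delta(x,y)$ for every translation $\sigma$.
\item For all $R,\eps>0$ there is a finite set $\Sigma(R,\eps)$ of translations such that, whenever $d(x,y)\le R$, some $\sigma\in\Sigma(R,\eps)$ satisfies $\delta(\sigma x,y)\le\eps$.
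\item For each $\eps>0$, the number $c_\eps=\inf_x m(\{y\mid\delta(x,y)\le\eps\})$ is positive.
\end{enumerate}
\end{Lem}

\begin{proof}
Call an invariant pseudometric \emph{tame} if, for every $\eps>0$, each $S_x$ is a union of a uniformly bounded number of sets of diameter at most $\eps$. The same is then true of the $d$-balls of any fixed radius. The maximum of two tame pseudometrics is tame.

\emph{Step 1. A first tame metric.} Define $T$ on $\ell^2(X,m)$ by $(T\xi)(y)=\sum_{z\in S_y}\xi(z)m_z$, and put $\xi_x=T1_{S_x}$. Then $\xi_x$ is supported in $\Ga x\cap B(x,2R_0)$. Since the relation $z\in S_y$ is symmetric, $\sum_y\xi_x(y)m_y=1$. The Cauchy--Schwarz inequality gives $\|\xi_x\|^2\ge1/N(2R_0)$. Hence the invariant pseudometric
\[
\delta'(x,y)=\min\{1,\ N(2R_0)^{1/2}\|\xi_x-\xi_y\|\}
\]
equals $1$ when $\xi_x$ and $\xi_y$ have disjoint supports. This is the case unless $[x]=[y]$ and $d(x,y)\le4R_0$.

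For $y\in S_x$, the function $1_{S_y}$ is a unit vector in $\ell^2(B(x,2R_0),m)$. The restriction of $T$ to this subspace has squared Hilbert--Schmidt norm $m(B(x,2R_0))\le N(2R_0)$. It is therefore within $\eps$ of an operator of rank at most $N(2R_0)/\eps^2$ and norm at most $N(2R_0)^{1/2}$. So the image of the unit ball is covered by a number of $2\eps$-balls that is independent of $x$. Thus $\delta'$ is tame.

Number the orbits $1,2,\dots$. Let $\delta''(x,y)$ be $1/i$ for distinct points of the $i$-th orbit, and $1$ for points in different orbits. This metric is tame, because $\#S_x$ is bounded on any finite union of orbits. So $\delta_0=\max\{\delta',\delta''\}$ is a tame metric satisfying (1).

\emph{Step 2. Making translations Lipschitz.} Put
\[
\delta_n(x,y)=\sup_{|\sigma|\le n}\delta_0(\sigma x,\sigma y),\qquad \delta=\sup_{n\ge0}2^{-n}\delta_n.
\]
Since $\delta_0\le\delta\le1$, property (1) holds. Property (2) follows from $\delta_n(\sigma x,\sigma y)\le\delta_{n+|\sigma|}(x,y)$.

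We claim that $\delta_n$ is tame. Partition $B(x,n+R_0)$ into at most $K$ sets of $\delta_0$-diameter at most $\eps$, with $K$ independent of $x$. Choose points $y_1,\dots,y_K\in B(x,n)$ that are $\eps$-dense in $B(x,n)$ for $\delta_0$. If $\gamma x\in S_x$, then $\gamma y_k\in B(x,n+R_0)$. Sort the points $\gamma x\in S_x$ into at most $K^K$ classes, according to the pieces that contain $\gamma y_1,\dots,\gamma y_K$. If $\gamma x$ and $\gamma'x$ are in the same class, invariance gives $\delta_0(\gamma y,\gamma'y)\le3\eps$ for all $y\in B(x,n)$. Taking $y=\sigma x$ gives $\delta_n(\gamma x,\gamma'x)\le3\eps$. This proves the claim. Since $\delta\le\max\{\delta_n,2^{-n}\}$ for every $n$, the metric $\delta$ is tame.

\emph{Step 3. Properties (3) and (4).} For each orbit representative $x_i$ choose $K$ points of $B(x_i,R)$ that are $\eps$-dense in it for $\delta$, with $K$ independent of $i$. Call them $\sigma_1x_i,\dots,\sigma_Kx_i$. By freeness, each $\sigma_k$ extends to a translation. This gives (3).

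Finally, write $S_x$ as a union of $K$ sets of $\delta$-diameter at most $\eps$, with $K$ independent of $x$. One of them has measure at least $1/K$. As it lies in $\Ga x$, one of its $\Ga$-translates contains $x$. This gives (4).
\end{proof}

From now on, \emph{uniform continuity always refers to $\delta$, while balls and propagation refer to $d$}. By (1), every $\Ga$-invariant function on $X$ is uniformly continuous. We will use the kernel
\begin{equation}\label{eq:h}
h(x,y)=\frac{1-\delta(x,y)}{\big(\sum_z(1-\delta(z,y))^2m_z\big)^{1/2}}.
\end{equation}
The denominator depends only on $[y]$ and is bounded below by (4). So $h$ is symmetric, invariant, bounded and uniformly continuous. It has propagation at most $4R_0$, and $\sum_xh(x,y)^2m_x=1$.

\subsection{Construction of the groupoid}

Let $\T=(X\times X)/\Ga$. As in \cite{Guo}, this is a groupoid over $I$, with $r[x,y]=[x]$, $s[x,y]=[y]$ and $[x,y][y,z]=[x,z]$. Put $\T_R=\{[x,y]\mid d(x,y)\le R\}$. A subset of $\T$ is \emph{bounded} if it lies in some $\T_R$.

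Fix a countable monoid $\Sigma$ of translations that contains a set $\Sigma(R,\eps)$ for all $R$ and $\eps$. For $\sigma,\tau\in\Sigma$ define
\[
\delta_{\sigma,\tau}[x,y]=\delta(\sigma x,\tau y).
\]
Let $\C$ be the algebra generated, under pointwise operations, by the functions $1-\delta_{\sigma,\tau}$. It has countable dimension. Its elements are bounded, uniformly continuous kernels of finite propagation. Choose a separable unital $C^*$-subalgebra $\B\subseteq\ell^\infty(I)$ that is stable under composition with the elements of $\Sigma$, and that contains $c_0(I)$ and the functions
\begin{equation}\label{eq:B}
[x]\mapsto k[x,x],\qquad[x]\mapsto\sum_yk[x,y]m_y\qquad(k\in\C).
\end{equation}
Its spectrum $\bar I$ is compact and metrizable, and contains $I$ as a dense open discrete subset. Consider the map
\[
J=(r,(\delta_{\sigma,\tau}),s):\T\longrightarrow\bar I\times\big([0,1]^{\Sigma\times\Sigma}\setminus\{\mathbf 1\}\big)\times\bar I,
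\]
where $\mathbf 1$ is the constant family. We define $\G$ to be the closure of $J(\T)$. It is second countable, locally compact and Hausdorff. We keep the names $r$, $\delta_{\sigma,\tau}$ and $s$ for its coordinates.

\begin{Thm}\label{thm:groupoid}
The map $J$ is injective, and the operations of $\T$ extend to make $\G$ a topological groupoid with unit space $\bar I$ and open range and source maps. Moreover:
\begin{enumerate}
\item $\T=r^{-1}(I)=s^{-1}(I)$ is open and discrete. A subset of $\T$ is relatively compact in $\G$ if and only if it is bounded.
\item Each $\phi\in C_0(\G)$ is uniformly continuous as a kernel on $X\times X$. Each neighborhood of the unit space contains $\{[x,y]\mid\delta(x,y)<\eps\}$ for some $\eps>0$.
\item $\G$ has a Haar system with $\lambda^{[x]}(\{[x,y]\})=m_y$.
\end{enumerate}
\end{Thm}

\begin{proof}
\emph{Step 1. The topology.} On $\T_R$ we have $\min_{\sigma\in\Sigma(R,1/2)}\delta_{\sigma,\id}\le1/2$. This inequality defines a compact subset of the target of $J$. So $J$ is well defined and bounded sets are relatively compact. Conversely, the open sets $\{\delta_{\sigma,\tau}<1\}$ cover $\G$, and each has bounded preimage in $\T$ by Lemma \ref{lem:metric}(1). So relatively compact sets are bounded.

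Suppose $J[x,y]=J[x,y']$. For any $\eps$, choose $\sigma\in\Sigma$ with $\delta(\sigma x,y)\le\eps$. Then also $\delta(\sigma x,y')\le\eps$, so $\delta(y,y')\le2\eps$. Thus $J$ is injective.

Suppose $[x_k,y_k]\to g$ and $r(g)=[x]\in I$. Eventually we may take $x_k=x$. The sequence is bounded and balls are finite, so it is eventually constant. The same argument applies to $s$. This proves (1).

\emph{Step 2. The range map is open.} Let $\upsilon\in\Sigma$. We have $\delta_{\sigma,\tau}[x,\upsilon x]=\delta_{\sigma,\tau\upsilon}[x,x]$. By the choice of $\B$, the map $[x]\mapsto[x,\upsilon x]$, whose image is bounded, therefore extends to a continuous section $\hat\upsilon:\bar I\to\G$ of $r$.

Let $g\in\G$ and $0<\eps<1$. Approximating $g$ by a bounded sequence in $\T$, we find $\upsilon\in\Sigma$ with $\delta_{\upsilon,\id}(g)\le\eps$. For any such $\upsilon$, parts (1) and (2) of Lemma \ref{lem:metric} give, in the limit,
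\begin{equation}\label{eq:section}
s(\hat\upsilon(r(g)))=s(g),\qquad|\delta_{\sigma,\tau}(\hat\upsilon(r(g)))-\delta_{\sigma,\tau}(g)|\le2^{|\tau|}\eps.
\end{equation}
So every open set $O\ni g$ contains a point $\hat\upsilon(r(g))$. Then $\hat\upsilon^{-1}(O)\subseteq r(O)$ is a neighborhood of $r(g)$. Hence $r$ is open.

It follows that composable pairs and triples from $\T$ are dense in those from $\G$. Indeed, given open neighborhoods $O_1,O_2,\dots$ of the entries, shrink them from right to left so that $s(O_k)\subseteq r(O_{k+1})$. Then choose composable elements from left to right, starting in $O_1\cap\T$. They all lie in $\T$ by (1).

\emph{Step 3. The operations.} The unit map is $\widehat{\id}$. Inversion exchanges $r$ with $s$ and $\delta_{\sigma,\tau}$ with $\delta_{\tau,\sigma}$, so it extends to a homeomorphism of $\G$. If $d(x,y)\le R$, then
\[
0\le\min_{\upsilon\in\Sigma(R+|\sigma|,\eps)}\big(\delta_{\sigma,\upsilon}[x,y]+\delta_{\upsilon,\tau}[y,z]\big)-\delta_{\sigma,\tau}[x,z]\le2\eps.
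\]
Thus, near each point of $\G^{(2)}$, every coordinate of the product on $\T^{(2)}$ is a uniform limit of functions that are continuous on $\G^{(2)}$. Hence it extends continuously. Products of bounded sets are bounded, so the extension takes values in $\G$. The groupoid axioms hold by density.

\emph{Step 4. Proof of (2).} Let $\C'\subseteq C_c(\G)$ be the span of the functions $(b\circ r)k$ with $b\in\B$ and $k\in\C$. By \eqref{eq:section}, $s(g)$ is determined by $r(g)$ and the numbers $\delta_{\sigma,\tau}(g)$. So $\C'$ separates points and vanishes nowhere. By the Stone--Weierstrass theorem it is dense in $C_0(\G)$, which gives the first assertion.

If $\delta(x_k,y_k)\to0$ and $[x_k]\to v$ in $\bar I$, then $[x_k,y_k]$ converges to the unit at $v$, by Lemma \ref{lem:metric}(1),(2). The second assertion follows from the compactness of $\bar I$.

\emph{Step 5. The Haar system.} For $\phi\in C_c(\G)$ put $\lambda(\phi)([x])=\sum_y\phi[x,y]m_y$. By \eqref{eq:B}, $\lambda(\C')\subseteq\B$. For general $\phi$, choose $k\in\C$ that is positive on $\supp\phi$, and choose $\phi_l\in\C'$ converging uniformly to $\phi/k$. By \eqref{eq:volume}, $\lambda(k\phi_l)\to\lambda(\phi)$ uniformly. So $\lambda:C_c(\G)\to C(\bar I)$ is a positive $C(\bar I)$-linear map. It defines a continuous family of Radon measures $\lambda^v$ carried by the fibers $r^{-1}(v)$.

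Both sides of the identity $\int\phi(gg')\,d\lambda^{s(g)}(g')=\int\phi\,d\lambda^{r(g)}$ are continuous in $g$. They agree on $\T$, so the family is left invariant.

It remains to prove that $\lambda^v$ has full support. Let $\phi\ge0$ and $\phi(g)>0$, and write $g=\lim[x_k,y_k]$. By (2) there is $\eps>0$ such that $\phi[x_k,y]\ge\phi(g)/2$ whenever $k$ is large and $\delta(y,y_k)\le\eps$. Lemma \ref{lem:metric}(4) gives $\lambda^{r(g)}(\phi)\ge c_\eps\phi(g)/2>0$.
\end{proof}

\begin{Rem}\label{rem:sharp}
Let $\G'$ be any locally compact groupoid with compact unit space. A range fiber of $\G'$ has a coarse structure generated by the sets $\{(g,g')\mid g^{-1}g'\in L\}$ with $L$ compact. By Theorem \ref{thm:groupoid}(1), the fibers of $\G$ over $I$, with the actions of their isotropy groups, are the coarse $\Ga$-space $X$.

Conversely, fix a compact neighborhood $L_0$ of the units of $\G'$. Every compact set is covered by finitely many open sets $O$ with $O^{-1}O\subseteq L_0$. So a metric space coarsely equivalent to a fiber must have coarsely bounded geometry. If $\G'$ is \'etale, we may take $L_0$ to be the unit space. The fiber is then uniformly locally finite with a free action of the isotropy group, so that \eqref{eq:ebg} holds.
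\end{Rem}

\subsection{Roe algebras and groupoid crossed products}

Let $B$ be a $\Ga$-$C^*$-algebra. We write $U(B)$ for the $C^*$-algebra of bounded, equivariant, uniformly continuous functions $X\to B$. It is a $C(\bar I)$-algebra. By Lemma \ref{lem:metric}(1), its fiber at $[x]\in I$ consists of all equivariant functions on $\Ga x$, and evaluation at $x$ identifies this fiber with $B$. We write $\E(B)$ for the space of bounded, equivariant, uniformly continuous kernels $X\times X\to B$ of finite propagation.

\begin{Lem}\label{lem:regular}
Let $W$ be a locally compact Hausdorff space and $f:W\to\bar I$ a continuous open map. Then $\|b\|=\sup_{w\in f^{-1}(I)}\|b(w)\|$ for every $b\in f^*U(B)$.
\end{Lem}

\begin{proof}
For $a\in U(B)$, the norm of its image $a_v$ in the fiber at $v$ is $\inf_{O}\sup_{i\in O\cap I}\|a_i\|$, where $O$ runs over the neighborhoods of $v$. We may assume that $b=\sum\phi_k\ox a^k$ is a finite sum. Fix $w\in W$ and put $a=\sum\phi_k(w)a^k$. On a neighborhood $O$ of $w$ we have $\|b(w')-a_{f(w')}\|<\eps$. As $f(O)$ is a neighborhood of $f(w)$, some $w'\in O\cap f^{-1}(I)$ satisfies $\|a_{f(w')}\|>\|a_{f(w)}\|-\eps$. Hence $\|b(w')\|>\|b(w)\|-2\eps$.
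\end{proof}

\begin{Pro}\label{pro:action}
The algebra $U(B)$ is a $\G$-algebra, functorially in $B$. The arrow $[x,y]$ acts by sending the equivariant function with value $b$ at $y$ to the one with value $b$ at $x$. The compactly supported sections of $r^*U(B)$ are identified with $\E(B)$.
\end{Pro}

\begin{proof}
By Lemma \ref{lem:regular}, $r^*U(B)$ is isometrically the closed span of the kernels $\phi[x,y]a(x)$, where $\phi\in C_c(\G)$ and $a\in U(B)$. Likewise, $s^*U(B)$ is the closed span of the kernels $\phi[x,y]a(y)$. All these kernels lie in $\E(B)$. We show that both spans equal the uniform closure of $\E(B)$.

Let $k\in\E(B)$ have propagation at most $R$, and let $0<\eps<1/2$. For $\sigma\in\Sigma(R,\eps)$ put
\[
\phi_\sigma=\max\{2\eps-\delta_{\sigma,\id},0\},\qquad\chi_\sigma=\frac{\phi_\sigma}{\max\{\eps,\sum_\tau\phi_\tau\}}\in C_c(\G).
\]
Then $\sum\chi_\sigma\le1$, with equality on $\T_R$. The function $a_\sigma(x)=k(x,\sigma x)$ lies in $U(B)$ by Lemma \ref{lem:metric}(2), and
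\[
\Big\|k(x,y)-\sum_\sigma\chi_\sigma[x,y]a_\sigma(x)\Big\|\le\sup_{\delta(y,y')\le2\eps}\|k(x,y)-k(x,y')\|.
\]
The right side tends to $0$ with $\eps$, uniformly in $x$ and $y$. This settles $r^*U(B)$, and $s^*U(B)$ is symmetric.

Let $\alpha:s^*U(B)\to r^*U(B)$ be the identity on kernels. Over $\T$ it has the stated form, so $\alpha_{gg'}=\alpha_g\alpha_{g'}$ on $\T^{(2)}$. Lemma \ref{lem:regular}, applied to the open map $(g,g')\mapsto r(g)$, extends this identity to $\G^{(2)}$. Functoriality is clear on kernels. Compact support corresponds to finite propagation by Theorem \ref{thm:groupoid}(1).
\end{proof}

We define $A_D=U(D\ox\K)$.

\begin{Thm}\label{thm:roe}
The formula $\kappa(k)_{xy}=m_x^{1/2}k(x,y)m_y^{1/2}$ defines a natural injective $*$-homomorphism $\kappa:U(B)\rtimes_r\G\to\R(B)$. For $B=D\ox\K$ its image is a full hereditary subalgebra. In particular,
\[
\kappa_*:K_*(A_D\rtimes_r\G)\to K_*(C^*(X;D)^\Ga)
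\]
is an isomorphism.
\end{Thm}

\begin{proof}
\emph{Step 1. The embedding.} On $\E(B)$ the convolution is $(k*k')(x,z)=\sum_yk(x,y)k'(y,z)m_y$, and the involution is $k^*(x,y)=k(y,x)^*$. So $\kappa$ respects these operations. The reduced norm is the operator norm on the Hilbert $U(B)$-module $L^2(\G,U(B))$. Since $U(B)$ embeds into the product of its fibers over $I$, this norm is the supremum of the norms on the fibers over $I$. Each of those fibers is $\ell^2(X,m)\ox B$, where $k$ acts as the integral operator with kernel $k$. This operator is unitarily equivalent to $\kappa(k)$. Hence $\kappa$ is isometric.

\emph{Step 2. The image is hereditary.} Let $k,k'\in\E(B)$, and let $T\in\R(B)$ have finite propagation. Consider the rows $K_x=(k(x,y)m_y^{1/2})_y$ and the columns $K'_z=(m_y^{1/2}k'(y,z))_y$. By \eqref{eq:volume}, they are bounded and uniformly continuous in norm, as functions of $x$ and $z$. So $k''(x,z)=K_xTK'_z$ lies in $\E(B)$, and $\kappa(k)T\kappa(k')=\kappa(k'')$.

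\emph{Step 3. The image is full.} Let $B=D\ox\K$. An equivariant unitary $\ell^2(X)\ox\H\cong\H$ gives an equivariant family $(w_y)_{y\in X}$ of isometries of $\H$ with mutually orthogonal ranges. With $h$ as in \eqref{eq:h}, put
\[
W_{xy}=m_x^{1/2}h(x,y)w_y.
\]
This matrix is invariant and has finite propagation, and $W^*W=1$. So $W$ is an isometric multiplier of $\R(B)$. The rows $H_x=(h(x,y)w_y)_y$ are uniformly bounded and satisfy $\|H_x-H_{x'}\|=\sup_y|h(x,y)-h(x',y)|$. For $T$ of finite propagation, the kernel $k(x,z)=H_xTH_z^*$ therefore lies in $\E(B)$, and $WTW^*=\kappa(k)$. Thus $T=W^*\kappa(k)W$ lies in the ideal generated by the image of $\kappa$.

Finally, the inclusion of a full hereditary subalgebra induces an isomorphism in $K$-theory.
\end{proof}

\begin{Exa}[Guo's groupoid]\label{exa:guo}
Let $X$ be uniformly locally finite with a free action. It is standard with $R_0=0$. Then $m$ is the counting measure, $\delta$ is the discrete metric, and $U(B)=\ell^\infty(X,B)^\Ga$. The groupoid $\G$ acts on the spectrum $\beta I$ of $U(\IC)$. By Proposition \ref{pro:action}, $C_c(\beta I\rtimes\G)$ consists of all bounded invariant kernels of finite propagation. So $\beta I\rtimes\G$ is the groupoid $G(X,\Ga)$ of \cite{Guo}. By \cite[Lemma 4.1]{STY}, it has the same assembly map as $\G$ with coefficients in $A_\IC=\ell^\infty(X,\K)^\Ga$.
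\end{Exa}

\section{Coinduction and $KK^\G$-theory}\label{sec:KK}

Fix $x_0\in X$ and put $u=[x_0]$. The map $\gamma\mapsto[x_0,\gamma x_0]$ identifies $\Ga$ with the isotropy group of $\G$ at $u$. So the fiber $Q_u$ of a $\G$-algebra $Q$ is a $\Ga$-algebra. Evaluation at $x_0$ identifies $U(B)_u$ with $B$ equivariantly. For separable $Q$ and $B$ we obtain a restriction map
\[
\res:KK_*^\G(Q,U(B))\to KK_*^\Ga(Q_u,B).
\]

\subsection{The adjunction}

\begin{Lem}\label{lem:unit}
For a $\G$-algebra $Q$, the formula $\eta_Q(q)(x)=\alpha_{[x_0,x]}(q_{[x]})$ defines an equivariant $*$-homomorphism $\eta_Q:Q\to U(Q_u)$, natural in $Q$, whose fiber at $u$ is the identity. Every equivariant $*$-homomorphism $f:Q\to U(B)$ satisfies $f=U(f_u)\circ\eta_Q$.
\end{Lem}

\begin{proof}
The function $\eta_Q(q)$ is bounded. It is equivariant because $[x_0,\gamma x]=[x_0,\gamma x_0][x_0,x]$. For $g=[x,y]$ we have
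\[
\|\eta_Q(q)(x)-\eta_Q(q)(y)\|=\|q_{r(g)}-\alpha_g(q_{s(g)})\|.
\]
The right side is upper semicontinuous on $\G$ and vanishes on the units. So $\eta_Q(q)$ is uniformly continuous by Theorem \ref{thm:groupoid}(2). The map $\eta_Q$ is $C(\bar I)$-linear and commutes with the arrows in $\T$. By Lemma \ref{lem:regular} it is equivariant. Naturality and the assertion about the fiber at $u$ are immediate. The last assertion follows from naturality, since $\eta_{U(B)}=\id$ by Proposition \ref{pro:action}.
\end{proof}

Put $\K^\sharp=\K(\IC\oplus\H)$, where $\IC$ is the trivial representation. Denote the two corner inclusions by
\[
B\xrightarrow{\ i\ }B\ox\K^\sharp\xleftarrow{\ j\ }B\ox\K.
\]
Both are $KK^\Ga$-equivalences when $B$ is separable. As the action on $X$ is free, we can embed $\ell^2(X,m)$ equivariantly into $\H$. Then the unit vectors $\zeta_x=h(\cdot,x)\in\H$ depend equivariantly and uniformly continuously on $x$. Let $e_x\in\K^\sharp$ be the rank-one partial isometry that sends $1\in\IC$ to $\zeta_x$.

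\begin{Lem}\label{lem:corner}
Let $Q$ be a separable $\G$-algebra. The functor $F_Q(B)=KK^\G_0(Q,U(B))$ is admissible. For every $B$, the inclusion $j$ induces isomorphisms under $F_Q$ and under $K_*(\R(-))$.
\end{Lem}

\begin{proof}
The functor $U$ preserves split exact sequences. A split extension of $\G$-algebras is a directed union of separable split extensions, so $F_Q$ is split exact. An equivariant isometry $v$ of $\H$, viewed as a constant function on $X$, is a $\G$-invariant isometric multiplier of $U(B\ox\K)$. So $\Ad v$ represents the identity in $KK^\G$ on each separable $\G$-subalgebra that $v$ multiplies. Thus $F_Q$ is admissible.

Let $q$ be the projection of $\IC\oplus\H$ onto $\H$. It is a $\G$-invariant multiplier of $U(B\ox\K^\sharp)$, and the corresponding corner is $U(B\ox\K)$. The function $e:x\mapsto e_x$ is a multiplier with $e^*e=1-q$ and $ee^*\le q$. Hence $qA'q$ is a full corner in every separable $\G$-subalgebra $A'$ that $q$ and $e$ multiply, and $qA'q\subseteq A'$ is a $KK^\G$-equivalence. Passing to the limit shows that $F_Q(j)$ is an isomorphism. The same multipliers, viewed as diagonal matrices, show that $\R(B\ox\K)$ is a full corner in $\R(B\ox\K^\sharp)$.
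\end{proof}

Write $\tau=j_*^{-1}i_*$ for the resulting stabilization map, under any of the functors $F_Q$, $K_*(\R(-))$ and $KK^\Ga_*(Q_u,-)$. It is natural, and for the last functor it is an isomorphism. Put
\[
\theta_Q=\tau[\eta_Q]\in F_Q(Q_u\ox\K).
\]

\begin{Thm}\label{thm:adjoint}
For every separable $\G$-algebra $Q$ and every separable $\Ga$-algebra $D$, the map
\[
\Psi=\tau^{-1}\circ\res:KK_*^\G(Q,A_D)\to KK_*^\Ga(Q_u,D)
\]
is an isomorphism, natural in $Q$ and $D$. Moreover, $\Psi(\theta_Q)=1_{Q_u}$.
\end{Thm}

\begin{proof}
Replacing $Q$ by its suspension, we need only treat degree $0$. Restriction commutes with $\tau$, and $\res[\eta_Q]=1$. Hence $\Psi(\theta_Q)=1$.

By Lemmas \ref{lem:functor} and \ref{lem:corner}, $B\mapsto F_Q(B\ox\K)$ is a functor on $KK^\Ga$. For separable $B$ we can therefore define
\[
\Theta:KK^\Ga_0(Q_u,B)\to F_Q(B\ox\K),\qquad\Theta(a)=a_*\theta_Q.
\]
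The map $\Psi$ commutes with $*$-homomorphisms in the coefficient variable. By Theorem \ref{thm:decomp} it commutes with every $a_*$. So $\Psi\Theta(a)=a_*\Psi(\theta_Q)=a$, and $\Psi$ is surjective.

For injectivity, we first check that $\Theta$ is natural in $Q$. Let $f:Q'\to Q$ be an equivariant $*$-homomorphism. Naturality of $\eta$ gives $f^*\theta_Q=(f_u)_*\theta_{Q'}$. By Theorem \ref{thm:decomp}, $f^*$ commutes with $a_*$. Therefore
\[
f^*\Theta(a)=a_*(f_u)_*\theta_{Q'}=\Theta(f_u^*a).
\]
We now claim that, for every separable $B$,
\begin{equation}\label{eq:triangle}
\Theta\circ\res=\tau:F_Q(B)\to F_Q(B\ox\K).
\end{equation}
Both sides commute with $*$-homomorphisms in the variable $Q$. By Theorem \ref{thm:decomp}, they commute with all $KK^\G$-morphisms in that variable. Every element of $F_Q(B)$ is the pullback, along such a morphism, of the class of an inclusion $A'\to U(B)$ with $A'$ separable. It is thus enough to test \eqref{eq:triangle} on the class of a $*$-homomorphism $f:Q\to U(B)$. By Lemma \ref{lem:unit},
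\[
\Theta[f_u]=(f_u)_*\tau[\eta_Q]=\tau[U(f_u)\circ\eta_Q]=\tau[f].
\]
This proves \eqref{eq:triangle}.

Take $B=D\ox\K$. Then $i$ is implemented by an equivariant isometry $\H\to\H\ox(\IC\oplus\H)$, so $F_Q(i)$ is an isomorphism by Lemma \ref{lem:functor}(1). Hence $\tau$ is injective on $F_Q(D\ox\K)$. By \eqref{eq:triangle}, so is $\res$.
\end{proof}

\subsection{Classifying space for $\G$}

We use the usual model by probability measures; compare \cite[Section 3]{Tu12} for the \'etale case. Let $L_n$ be the closure of $\T_n$ in $\G$. By Theorem \ref{thm:groupoid}(1), it is compact and $L_n\cap\T=\T_n$. Every relatively compact open set, and hence every compact set, lies in some $L_n$. Let $Z_n$ be the space of probability measures $z$ on $\G$ such that
\[
r(g)=r(g')\quad\text{and}\quad g^{-1}g'\in L_n\qquad\text{for all }g,g'\in\supp z.
\]
We give it the weak-$*$ topology and the action by left translation. The bijection $x\mapsto[x_0,x]$ identifies the $\Ga$-space $P_n(X)$ with the fiber of $Z_n$ over $u$.

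\begin{Lem}\label{lem:rips}
Each $Z_n$ is a second countable, locally compact, proper and $\G$-compact $\G$-space, and
\[
K_*^{\mathrm{top}}(\G,A)=\varinjlim_nKK_*^\G(C_0(Z_n),A).
\]
\end{Lem}

\begin{proof}
The condition that $\supp z$ meets a given open set is open in $z$. So the defining condition of $Z_n$ is closed, and the elements of $Z_n$ supported in a given compact set form a compact set. If $\supp z$ meets a compact set $L$, then $\supp z\subseteq LL_n$. It follows that $Z_n$ is locally compact, and that the measures in a compact subset of $Z_n$ are supported in a common compact set $L'$. If $z$ and $gz$ are both supported in $L'$, then $g\in L'L'^{-1}$, so the action is proper. Every $z$ has a translate whose support contains a unit, so the action is cocompact.

Let $W$ be a proper $\G$-compact space with cut-off function $c\in C_c(W)$. Sending a point $w$ over $v$ to the measure $c(g^{-1}w)\,d\lambda^v(g)$ defines a continuous equivariant map into some $Z_n$. Given two equivariant maps $W\to Z_n$, their values on a compact set meeting all orbits are supported in a common compact set. So the two maps are linearly homotopic in some $Z_{n'}$. These two facts identify the limit with $K_*^{\mathrm{top}}(\G,A)$.
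\end{proof}

\subsection{Proof of the main theorem}

\begin{Thm}\label{thm:main}
For every separable $\Ga$-algebra $D$, the maps $\Psi$ induce an isomorphism
\[
K_*^{\mathrm{top}}(\G,A_D)\to\varinjlim_nKK_*^\Ga(C_0(P_n(X)),D),
\]
and $\mu_{X,D}\circ\Psi=\kappa_*\circ\mu_\G$.
\end{Thm}

\begin{proof}
The first assertion follows from Theorem \ref{thm:adjoint} and Lemma \ref{lem:rips}. For the second, fix $n$ and put $Z=Z_n$, $Q=C_0(Z)$ and $C=Q_u=C_0(P_n(X))$. We must show that the two maps
\[
\Ind,\ \ \kappa_*\mu_Z\Psi^{-1}:\ KK^\Ga_*(C,D)\to K_*(\R(D\ox\K))
\]
agree. Both commute with $*$-homomorphisms in $D$. By Lemma \ref{lem:functor} and Theorem \ref{thm:decomp}, both commute with all morphisms of $KK^\Ga$.

\emph{Degree $0$.} Every class is the image of $1_C$ under such a morphism. So it suffices to prove
\begin{equation}\label{eq:universal}
\Ind(1_C)=\kappa_*\mu_Z(\theta_Q).
\end{equation}
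Let $c$ be a cut-off function on $Z$. Define $c_x=m_x\,\eta_Q(c)(x)\in C$, that is,
\[
c_x(z)=m_x\,c([x_0,x]^{-1}z).
\]
By Theorem \ref{thm:groupoid}(3), $(c_x)$ is an equivariant partition of unity on $P_n(X)$. Since $c$ has compact support, there is $R$ such that $c_x(z)\ne0$ implies $\supp z\subseteq B(x,R)$. By \eqref{eq:p}, $\kappa_*\mu_Z[\eta_Q]$ is the class of the projection
\[
p=(c_x^{1/2}c_y^{1/2})_{x,y}\in\R(C).
\]
By naturality, the right side of \eqref{eq:universal} is $\tau[p]$.

The class $1_C$ is represented by the trivially graded cycle $(C,0)$, whose index is the class of the identity operator. To compute $\Ind(1_C)$ we may use the isometry $V$ with components $V_xa=\zeta_x\ox c_x^{1/2}a$. So $\Ind(1_C)$ is the class of
\[
VV^*=(c_x^{1/2}c_y^{1/2}\ox e_xe_y^*)_{x,y}.
\]
Thus $j(VV^*)=e\,i(p)\,e^*$, where $e$ is the diagonal multiplier $(e_x)$. As $e^*e\,i(p)=i(p)$, the projections $j(VV^*)$ and $i(p)$ are equivalent. Hence $[VV^*]=\tau[p]$, which proves \eqref{eq:universal}.

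\emph{Degree $1$.} Let $S=C_0(\IR)$, and let $\beta\in KK_1(\IC,S)$ be the Bott element, given by multiplication by $t(1+t^2)^{-1/2}$. Since $1_C\times\beta$ is invertible, it suffices to compare the two maps on this class. Its preimage under $\Psi$ is the image of $\theta_Q\times\beta$ under the natural map $A_C\ox S\to A_{C\ox S}$. Descent commutes with exterior products. By \eqref{eq:universal}, $\kappa_*\mu_Z\Psi^{-1}(1_C\times\beta)$ is therefore the image of $\beta$ under
\[
S\to\R(C\ox S\ox\K),\qquad f\mapsto VV^*\ox f.
\]
On the other hand, $1_C\times\beta$ is represented on $E=C\ox S$ by multiplication by $t(1+t^2)^{-1/2}$. Its index is the image of $\beta$ under the map $S\to C^*(E)$, $f\mapsto1\ox f$. Conjugating by the isometry given by the same formula as $V$, we obtain the same class.
\end{proof}

Together with Lemma \ref{lem:standard} and Theorems \ref{thm:groupoid} and \ref{thm:roe}, this proves Theorem \ref{thm:A}.

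\section{Applications to higher index theory}\label{sec:app}

\subsection{A-T-menability and equivariant embeddings}

A kernel $\omega$ on $X$ has negative type, as a function on the pair groupoid, if and only if $\omega(x,y)=\|f(x)-f(y)\|^2$ for some map $f$ into a real Hilbert space. Let $\rho_\pm:[0,\infty)\to[0,\infty)$ be non-decreasing functions with $\rho_-(t)\to\infty$. Let $\Omega(\rho_\pm)$ be the set of negative type kernels satisfying
\[
\rho_-(d(x,y))\le\omega(x,y)\le\rho_+(d(x,y))\qquad(x,y\in X).
\]
Under pointwise convergence it is compact, metrizable and convex. The group $\Ga$ acts on it affinely, by $(\gamma\omega)(x,y)=\omega(\gamma^{-1}x,\gamma^{-1}y)$. For suitable $\rho_\pm$, a coarse embedding of $X$ into Hilbert space gives a point of $\Omega(\rho_\pm)$. If the embedding is equivariant for an affine isometric action, this point is fixed by $\Ga$.

\begin{Pro}\label{pro:omega}
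Let $\Omega\subseteq\Omega(\rho_\pm)$ be non-empty, closed and invariant. Then $\mu_{X,C(\Omega)\ox D}$ is an isomorphism for every separable $\Ga$-algebra $D$.
\end{Pro}

\begin{proof}
\emph{Step 1. Smoothing.} The kernels in $\Omega$ need not be uniformly continuous, so we average them. Put $\nu_x(z)=h(z,x)^2m_z$. This is a probability measure on $B(x,4R_0)$. The map $x\mapsto\nu_x\in\ell^1(X)$ is equivariant, and it is uniformly continuous by \eqref{eq:volume}. Define an equivariant kernel $\psi:X\times X\to C(\Omega)$ by
\[
\psi(x,y)(\omega)=-\frac12\sum_{z,z'}(\nu_x-\nu_y)(z)\,(\nu_x-\nu_y)(z')\,\omega(z,z').
\]
It is bounded and uniformly continuous on each set $\{d\le R\}$. If $\omega(x,y)=\|f(x)-f(y)\|^2$, then
\[
\psi(x,y)(\omega)=\|\bar f(x)-\bar f(y)\|^2,\qquad\text{where }\bar f(x)=\sum_z\nu_x(z)f(z).
\]
So each $\psi(\cdot,\cdot)(\omega)$ has negative type, and
\begin{equation}\label{eq:lower}
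\psi(x,y)(\omega)^{1/2}\ge\rho_-(d(x,y))^{1/2}-2\rho_+(4R_0)^{1/2}.
\end{equation}

\emph{Step 2. Passing to a groupoid.} Choose $\phi_n\in C_c(\G)$ with $\phi_n=1$ on $L_n$. Then $\phi_n\psi\in\E(C(\Omega))\subseteq r^*U(C(\Omega))$. So there is a separable unital $\G$-subalgebra $C(Y)\subseteq U(C(\Omega))$ such that every $\phi_n\psi$ lies in $r^*C(Y)=C_0(Y\rtimes\G)$. Thus $\psi$ defines a continuous function on $Y\rtimes\G$.

The evaluation characters $\chi_{x,\omega}:a\mapsto a(x)(\omega)$ are dense in $Y$. The arrows with range $\chi_{x,\omega}$ are the pairs $(\chi_{x,\omega},[x,y])$ with $y\in X$. Such an arrow has source $\chi_{y,\omega}$, and $\psi$ takes the value $\psi(x,y)(\omega)$ on it. So the negative type conditions hold for all tuples of arrows with common range $\chi_{x,\omega}$. Since the range map is open, these tuples are dense among all tuples with a common range. Hence $\psi$ has negative type on $Y\rtimes\G$.

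By \eqref{eq:lower} and density, $\psi^{1/2}\ge\rho_-(n)^{1/2}-2\rho_+(4R_0)^{1/2}$ outside the compact set of arrows lying over $L_n$. So $\psi$ is proper.

\emph{Step 3. Conclusion.} Pointwise multiplication by $C(Y)$ makes $A_{C(\Omega)\ox D}$ a $Y\rtimes\G$-algebra. Now apply Theorems \ref{thm:Tu} and \ref{thm:A}.
\end{proof}

Taking for $\Omega$ a single fixed point, we obtain Theorem \ref{thm:C}(1).

\begin{Thm}\label{thm:equivariant}
If $X$ admits an equivariant coarse embedding into Hilbert space, then $\mu_{X,D}$ is an isomorphism for every separable $\Ga$-algebra $D$.\qed
\end{Thm}

\subsection{The equivariant coarse Novikov conjecture}

Now suppose only that $X$ coarsely embeds into Hilbert space. Choose $\rho_\pm$ such that $\Omega=\Omega(\rho_\pm)$ is non-empty, and let $\iota:D\to C(\Omega)\ox D$ be the inclusion of the constant functions. A finite subgroup $F\le\Ga$ fixes a point of $\Omega$, and $\Omega$ contracts linearly onto that point. So $\iota$ is an $F$-equivariant homotopy equivalence. The next lemma is the argument of \cite{Hig00}, with one more step because $P_n(X)$ need not be cocompact or finite-dimensional.

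\begin{Lem}\label{lem:convex}
The map $\iota$ induces an isomorphism under $KK_*^\Ga(C_0(P_n(X)),-)$.
\end{Lem}

\begin{proof}
Call a proper $\Ga$-space $W$ \emph{good} if $\iota$ induces an isomorphism under $KK_*^\Ga(C_0(W),-)$. For finite $F$, the spaces $\Ga/F\times\IR^k$ are good, since $KK_*^\Ga(C_0(\Ga/F),-)=KK_*^F(\IC,-)$. Closed invariant subsets of proper $\Ga$-spaces give six-term exact sequences \cite[Section 5]{KS}. So, after barycentric subdivision, induction on the number of orbits of simplices shows that cocompact invariant subcomplexes of $P_n(X)$ are good. Countable disjoint unions of good spaces are good, because $KK^\Ga$ turns direct sums in the first variable into products \cite[Theorem 2.9]{Kas}.

For $k\ge0$, let $W_k$ be the subcomplex spanned by the vertices $x$ with
\[
2kn\le d(x,\Ga x_0)\le(2k+3)n.
\]
These subcomplexes are invariant and cocompact, they cover $P_n(X)$, and $W_k\cap W_l=\emptyset$ if $|k-l|\ge2$. Let $W'$ and $W''$ be the unions over even and odd $k$. Then $W'$, $W''$ and $W'\cap W''$ are disjoint unions of cocompact subcomplexes, so they are good. The Mayer--Vietoris sequence and the five lemma show that $P_n(X)=W'\cup W''$ is good.
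\end{proof}

\begin{Thm}\label{thm:novikov}
Suppose that $X$ coarsely embeds into Hilbert space. Then $\mu_{X,D}$ is split injective for every separable $\Ga$-algebra $D$. If $\Ga$ is a-T-menable, then $\mu_{X,D}$ is an isomorphism.
\end{Thm}

\begin{proof}
By naturality, the following square commutes:
\[
\begin{tikzcd}[column sep=huge]
\varinjlim_nKK_*^\Ga(C_0(P_n(X)),D)\arrow[r,"\mu_{X,D}"]\arrow[d,"\iota_*"'] & K_*(C^*(X;D)^\Ga)\arrow[d,"\iota_*"]\\
\varinjlim_nKK_*^\Ga(C_0(P_n(X)),C(\Omega)\ox D)\arrow[r,"\mu_{X,C(\Omega)\ox D}"] & K_*(C^*(X;C(\Omega)\ox D)^\Ga).
\end{tikzcd}
\]
The left arrow is an isomorphism by Lemma \ref{lem:convex}, and the bottom arrow is an isomorphism by Proposition \ref{pro:omega}. So $\mu_{X,D}$ has a left inverse.

Let $\Ga$ be a-T-menable. Then a morphism of $KK^\Ga$ is invertible as soon as its restriction to every finite subgroup is invertible. This is the Higson--Kasparov theorem \cite{HK}, in the form given in \cite[Section 8]{MN}. Hence $\iota$ is a $KK^\Ga$-equivalence. By Lemma \ref{lem:functor}, the right arrow is an isomorphism, and therefore so is $\mu_{X,D}$.
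\end{proof}

\begin{thebibliography}{GWWY}

\bibitem[BCH]{BCH} P.~Baum, A.~Connes and N.~Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math. 167 (1994).

\bibitem[BEL]{BEL} U.~Bunke, A.~Engel and M.~Land, \emph{A stable $\infty$-category for equivariant $KK$-theory}, arXiv:2102.13372.

\bibitem[BGT]{BGT} E.~Breuillard, B.~Green and T.~Tao, \emph{The structure of approximate groups}, Publ. Math. IH\'ES 116 (2012).

\bibitem[Del]{Del} C.~Dell'Aiera, \emph{Controlled $K$-theory for groupoids and applications to coarse geometry}, arXiv:1710.06099.

\bibitem[DFW]{DFW} J.~Deng, B.~Fu and Q.~Wang, \emph{The equivariant coarse Baum--Connes conjecture for metric spaces with proper group actions}, arXiv:2109.11643.

\bibitem[FW]{FW} B.~Fu and X.~Wang, \emph{The equivariant coarse Baum--Connes conjecture for spaces which admit an equivariant coarse embedding into Hilbert space}, J. Funct. Anal. 271 (2016).

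\bibitem[FWY]{FWY} B.~Fu, X.~Wang and G.~Yu, \emph{The equivariant coarse Novikov conjecture and coarse embedding}, Comm. Math. Phys. 380 (2020).

\bibitem[FZ]{FZ} B.~Fu and J.~Zhang, \emph{The equivariant coarse Baum--Connes conjecture for actions by a-T-menable groups}, 2024.

\bibitem[Guo]{Guo} L.~Guo, \emph{A groupoid approach to the equivariant coarse Baum--Connes conjecture}, arXiv:2604.25595.

\bibitem[GWWY]{GWWY} L.~Guo, Q.~Wang, J.~Wu and G.~Yu, \emph{Hilbert--Hadamard spaces and the equivariant coarse Novikov conjecture}, arXiv:2411.18538.

\bibitem[Hig88]{Hig88} N.~Higson, \emph{Algebraic $K$-theory of stable $C^*$-algebras}, Adv. Math. 67 (1988).

\bibitem[Hig00]{Hig00} N.~Higson, \emph{Bivariant $K$-theory and the Novikov conjecture}, Geom. Funct. Anal. 10 (2000).

\bibitem[HK]{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001).

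\bibitem[HLS]{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. 12 (2002).

\bibitem[HR]{HR} N.~Higson and J.~Roe, \emph{On the coarse Baum--Connes conjecture}, in: Novikov conjectures, index theorems and rigidity, Vol.~2, Cambridge Univ. Press, 1995.

\bibitem[Hru]{Hru} E.~Hrushovski, \emph{Stable group theory and approximate subgroups}, J. Amer. Math. Soc. 25 (2012).

\bibitem[Kas]{Kas} G.~Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988).

\bibitem[KS]{KS} G.~Kasparov and G.~Skandalis, \emph{Groups acting on buildings, operator $K$-theory, and Novikov's conjecture}, $K$-Theory 4 (1991).

\bibitem[Laf]{Laf} V.~Lafforgue, \emph{$K$-th\'eorie bivariante pour les alg\`ebres de Banach, groupo\"{\i}des et conjecture de Baum--Connes}, with an appendix by H.~Oyono-Oyono, J. Inst. Math. Jussieu 6 (2007).

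\bibitem[LeG]{LeG} P.-Y.~Le Gall, \emph{Th\'eorie de Kasparov \'equivariante et groupo\"{\i}des. I}, $K$-Theory 16 (1999).

\bibitem[Mao]{Mao} K.~Mao, \emph{A going-down principle for \'etale groupoids and the Baum--Connes conjecture}, arXiv:2602.19787.

\bibitem[Mey]{Mey} R.~Meyer, \emph{Equivariant Kasparov theory and generalized homomorphisms}, $K$-Theory 21 (2000).

\bibitem[MN]{MN} R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology 45 (2006).

\bibitem[OAI]{OAI} OpenAI, \emph{A counterexample to the coarse Novikov conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[STY]{STY} G.~Skandalis, J.-L.~Tu and G.~Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology 41 (2002).

\bibitem[Tho]{Tho} K.~Thomsen, \emph{The universal property of equivariant $KK$-theory}, J. Reine Angew. Math. 504 (1998).

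\bibitem[Tu99]{Tu99} J.-L.~Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999).

\bibitem[Tu12]{Tu12} J.-L.~Tu, \emph{The coarse Baum--Connes conjecture and groupoids. II}, New York J. Math. 18 (2012).

\bibitem[WY]{WY} R.~Willett and G.~Yu, \emph{Higher index theory}, Cambridge Univ. Press, 2020.

\bibitem[WZ]{WZ} Q.~Wang and C.~Zhang, \emph{An equivariant coarse Green--Julg theorem for proper actions}, arXiv:2611.13924.

\bibitem[Yu]{Yu} G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. 139 (2000).

\end{thebibliography}
\end{document}
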